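# Short proofs of the Bruzzo–Montoya theorems on Hodge classes of toric intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Montoya proved a Noether–Lefschetz theorem, and hence the Hodge conjecture, for very general quasi-smooth intersections with nef canonical class in Oda toric varieties. We prove this by expanding one period integral in a geometric series and applying Cartan's Theorem B. We also reprove their asymptotic theorem, for every Picard group, by replacing toric Macaulay duality with a diagram chase and vanishing theorems.

## 1. Statements and previous work

Let $P$ be a complex projective simplicial toric variety of dimension $d$, with Cox ring $S=\mathbb C[x_1,\dots,x_r]$. Put $D_\rho=\deg x_\rho$ and $\beta_0=\sum D_\rho$.

A *quasi-smooth intersection* is defined by $s$ homogeneous polynomials whose zero scheme in $\mathbb C^r$ is smooth of codimension $s$ off the irrelevant locus. A cohomology class on it is *ambient* if it is restricted from $P$. Rational ambient classes are algebraic, because divisors generate $H^*(P,\mathbb Q)$.

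The variety $P$ is *Oda* if $S^\alpha\otimes S^\gamma\to S^{\alpha+\gamma}$ is onto for all ample $\alpha$ and nef $\gamma$ in $\operatorname{Pic}P$. The section ring of an ample line bundle is then generated in degree one, so the bundle is very ample. This is our only use of the Oda condition.

### The main theorem

**Theorem A.** *Let $\beta_1,\dots,\beta_s$ be ample Cartier classes, with $\beta_s$ very ample (automatic if $P$ is Oda). Suppose that $\kappa=\sum\beta_i-\beta_0$ is a nef Cartier class and that $d-s=2p>0$. Then, for very general $f_i\in S^{\beta_i}$, every rational Hodge class on $X=\{f_1=\dots=f_s=0\}$ is ambient. In particular, $X$ satisfies the Hodge conjecture.*

This contains Theorem 2.5 and Corollary 2.7 of [BM], in the arXiv numbering. The ampleness and Cartier conventions are implicit there, and §6 shows that Theorem 2.5 is false without them. In dimension zero the Hodge conjecture is trivial.

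The proof in [BM] passes by the Cayley trick to a hypersurface in a projective bundle. It then uses four results:

- Mavlyutov's description of the cohomology of toric intersections [M];
- the Batyrev–Cox description of Hodge structures by Jacobian rings [BC];
- Ikeda's theorem on the Oda property for projective bundles [I];
- the Bruzzo–Grassi theorem for hypersurfaces [BG].

For smooth $P$ there is also the classical proof by Lefschetz pencils and irreducibility of monodromy [V, Ch. 3].

The proof in §3 uses none of these. Differentiating tube integrals is an idea of Griffiths [G], used to all orders by Otwinowska [O2]. Global generation of the adjoint bundle is the hypothesis of Ravindra and Srinivas for threefolds [RS]. The simplification here is to use all derivatives at once. They span a dense space of top forms on an affine variety, so pole orders never have to be matched with the Hodge filtration.

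### The asymptotic theorem

Now let $d=2k+1\ge3$, and let $X=\{f=0\}$ be quasi-smooth of ample Cartier degree $\beta$. Put $N=(k+1)\beta-\beta_0$, and let $\Omega$ be the Euler form. A Hodge class $\lambda\in H^{2k}(X,\mathbb Q)$ defines a functional
$$\Lambda(g)=\int_X\lambda\smile\operatorname{Res}\frac{g\,\Omega}{f^{k+1}},\qquad g\in S^N .$$
As in [BM], let $E$ be the largest homogeneous ideal with $\Lambda(E^N)=0$.

**Theorem B.** *For every very ample Cartier class $\eta$ there is a constant $C=C(P,\eta)$ with the following property. Suppose $k\beta-\beta_0=n\eta$. Let $V\subset X$ be a $k$-dimensional quasi-smooth intersection in $P$, with ideal $I_V$ and degree $e=V\cdot\eta^k$, such that*
$$n\ge(3k+1)e+C.\tag{1}$$
*Then $I_V\subset E$ if and only if, modulo ambient classes, $\lambda$ is a rational combination of the components of $V$.*

If $V$ is irreducible and $\lambda$ is not ambient, the conclusion reads $\lambda\equiv c[V]$ with $c\in\mathbb Q^*$. This is Theorem 4.2 of [BM]; we check at the end of §5 that its hypotheses imply ours. The equations of $V$ need not have ample or Cartier degrees.

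The journal version of [BM] assumes $\operatorname{Pic}P=\mathbb Z$ for this theorem, and we do not. We also avoid its toric Macaulay theorem and its Chern class computation. Earlier results are due to Otwinowska [O1] and Dan [D] for projective space, and to Otwinowska [O2] for smooth ambient varieties, with a polynomial degree bound.

## 2. Standard facts

We treat $P$ as an orbifold. A maximal cone $\sigma$ gives a chart $\mathbb C^d\to\mathbb C^d/G_\sigma$, with $G_\sigma$ finite, by setting the variables outside $\sigma$ equal to $1$. Quasi-smooth intersections are smooth in these charts.

Forms, bundles and blow-ups are taken equivariantly in the charts, and sections are invariant sections. Thus $H^0(\mathcal O(\gamma))=S^\gamma$, $K_P=\mathcal O(-\beta_0)$, and adjunction holds. Nef Cartier classes on $P$ are globally generated [CLS].

Taking invariants is exact, so the holomorphic Poincaré lemma holds. So do rational Poincaré duality, Ehresmann's theorem and, for projective orbifolds, Hodge theory including hard Lefschetz [St].

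**Tubes.** Let $X$ be a quasi-smooth divisor in a projective orbifold $Y$ of dimension $q+1$, and let $W=Y\setminus X$. The sequence
$$H^q(Y)\longrightarrow H^q(X)\xrightarrow{\ \tau\ }H_c^{q+1}(W)\cong H_{q+1}(W)\tag{2}$$
is exact. The tube map $\tau$ is adjoint to the residue:
$$\int_{\tau\lambda}\phi=\pm2\pi i\int_X\lambda\smile\operatorname{Res}\phi .$$

**Affine orbifolds.** Let $W$ be an orbifold of dimension $w$ whose underlying variety is closed in $\mathbb C^M$. Cartan's Theorem B says that coherent analytic sheaves on $W$ or $\mathbb C^M$ have no higher cohomology. It has two immediate consequences.

**(S1)** Global holomorphic forms compute $H^*(W,\mathbb C)$. So holomorphic $w$-forms span $H^w(W)$, and $H^j(W)=0$ for $j>w$. Dually, $H^j_c(W)=0$ for $j<w$.

**(S2)** If $\phi_1,\dots,\phi_l$ generate $K_W$, then every holomorphic $w$-form is $\sum u_i\phi_i$ with $u_i$ entire on $\mathbb C^M$. Indeed, the surjection $\mathcal O_{\mathbb C^M}^{\,l}\to K_W$ is onto on global sections.

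## 3. Proof of Theorem A

Put $X_i=\{f_1=\dots=f_i=0\}$ and $X_0=P$. By Bertini, all the $X_i$ are quasi-smooth intersections for $(f_1,\dots,f_s)$ in a dense Zariski open set $T$.

**Step 1: degrees other than the middle one.** Each $X_{i-1}\setminus X_i$ is affine. By (S1) and the compact support sequence, $H^j(X_{i-1})\to H^j(X_i)$ is onto for $j<\dim X_i$. By induction,
$$H^j(X_i)\text{ is ambient for }j<\dim X_i.\tag{3}$$
By hard Lefschetz, $H^j(X)$ is also ambient for $j>2p$.

**Step 2: a vanishing period.** Cover $T$ by countably many balls. On each ball there are countably many flat rational classes, and each is a Hodge class on a closed analytic subset. Discard those subsets that are proper. (They lie in proper algebraic subsets of $T$ by [CDK].) At every remaining point, each Hodge class $\lambda\in H^{2p}(X,\mathbb Q)$ stays Hodge under all small deformations in $T$.

Fix such a point and such a class. Put $Y=X_{s-1}$, $f=f_s$ and $W=Y\setminus X$. Represent $\tau\lambda$ by a compact cycle $\Gamma$ in $W$.

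For small $h\in S^{\beta_s}$, an isotopy of $Y$ supported away from $\Gamma$ carries $X$ to $X_h=Y\cap\{f=h\}$. Thus $\Gamma$ also represents the tube over the transported class, which has type $(p,p)$. For $\omega\in H^0(Y,K_Y(\beta_s))$, the residue of $\omega/(f-h)$ is a holomorphic $2p$-form on $X_h$. Since $p>0$, it is orthogonal to classes of type $(p,p)$. Therefore
$$\int_\Gamma\frac{\omega}{f-h}=0\qquad\text{for all small }h.\tag{4}$$

**Step 3: expansion.** Let $h_1,\dots,h_M$ be a basis of $S^{\beta_s}$. Since $\beta_s$ is very ample, the functions $z_a=h_a/f$ embed $W$ as a closed subvariety of $\mathbb C^M$. For $h=\sum t_ah_a$ small,
$$\frac{\omega}{f-h}=\sum_{j\ge0}(t_1z_1+\dots+t_Mz_M)^j\,\frac\omega f$$
uniformly on $\Gamma$. Comparing coefficients of the monomials in $t$ in (4) gives
$$\int_\Gamma u(z)\,\frac\omega f=0$$
for every monomial $u$, and hence for every entire function $u$.

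By adjunction $K_Y(\beta_s)=\mathcal O_Y(\kappa)$, which is globally generated. So the forms $\omega/f$ generate $K_W$. By (S2), every holomorphic top form on $W$ has integral zero over $\Gamma$. By (S1), $\tau\lambda=0$.

By (2), $\lambda$ comes from $H^{2p}(Y,\mathbb Q)$. This group is ambient by (3), since $\dim Y=2p+1$. ∎

## 4. Proof of Theorem B

Let $\mathcal N$ be the normal bundle of $V$ in $P$, of rank $k+1$. Put $\mathcal K^j=K_V\otimes\bigwedge^j(\mathcal N^*(\beta))$. In §5 we show that (1) implies:

**(a)** $H^i(V,\mathcal K^j)=0$ for $i,j\ge1$.

**(b)** $H^0(P,T_P(n\eta))\to H^0(V,\mathcal N(n\eta))$ is onto.

For fixed $V$ and large $n$, both follow from Serre vanishing. Section 5 is needed only for the linear bound.

Let $\mathcal Z$ be the sheaf of closed $(k+1)$-forms with at most a simple pole along $X$. Consider the diagram of analytic sheaves
$$\begin{array}{ccccccccccc}
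0\to&\mathcal Z&\to&\Omega_P^{k+1}(X)&\to\cdots\to&\Omega_P^{2k}(kX)&\to&\Omega_P^{2k+1}((k+1)X)&\to0\\
&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
0\to&K_V&\to&\mathcal K^1&\to\cdots\to&\mathcal K^k&\to&\mathcal K^{k+1}&\to0.
\end{array}$$

The top row has differential $d$. It is exact by the usual local reduction of pole order and the Poincaré lemma. The bottom row is the Koszul complex of $df|_V\in H^0(\mathcal N^*(\beta))$. It is exact because $X$ is quasi-smooth, so that $df|_V$ vanishes nowhere.

The first vertical map takes the residue and restricts it to $V$. The others send $\phi/f^j$ to the image of $\phi$ under the natural quotient
$$\Omega_P^{k+j}|_V\to K_V\otimes\textstyle\bigwedge^j\mathcal N^*.$$
The squares commute up to nonzero constants, because $f|_V=0$ and
$$d(\phi/f^j)=(f\,d\phi-j\,df\wedge\phi)/f^{j+1}.$$
As $K_V\otimes\det\mathcal N^*=K_P|_V$, the last two vertical maps are the natural maps $T_P(n\eta)\to\mathcal N(n\eta)$ and $\mathcal O_P(N)\to\mathcal O_V(N)$.

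For $g\in S^N$, put $\mu_g=\operatorname{Res}(g\Omega/f^{k+1})$. By (a), the iterated connecting map of the bottom row is an isomorphism
$$H^0(\mathcal K^{k+1})\big/\,df\wedge H^0(\mathcal K^k)\ \cong\ H^k(V,K_V)=H^{2k}(V,\mathbb C).\tag{5}$$
The iterated connecting map of the top row gives the de Rham class of a form. So, by naturality, (5) sends $g|_V$ to a fixed nonzero multiple of $\mu_g|_V$.

In particular $\mu_g|_V=0$ for $g\in I_V^N$. Residues are orthogonal to ambient classes by (2), so this proves the "if" part.

Conversely, assume $I_V\subset E$, and take $g$ with $\mu_g|_V=0$. By (5), $g|_V$ comes from $H^0(\mathcal K^k)$. By (b), there is then $\psi\in H^0(\Omega_P^{2k}(kX))$ such that
$$\frac{g\,\Omega}{f^{k+1}}-d\psi=\frac{g'\,\Omega}{f^{k+1}}\qquad\text{with }g'\in I_V^N.$$
Hence $\Lambda(g)=\Lambda(g')=0$.

Thus $\Lambda$ vanishes on the common kernel of the functionals $g\mapsto\int_{V_i}\mu_g$, where the $V_i$ are the components of $V$. So there are $c_i\in\mathbb C$ for which $\lambda'=\lambda-\sum c_i[V_i]$ is orthogonal to every $\mu_g$.

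By (2), the image $R$ of the residue map is the orthogonal complement of the ambient classes, so it is a Hodge substructure. Griffiths' pole order theorem, in its toric form [BC, §10], says that the $\mu_g$ span $F^kR$. The class $\lambda'$ has type $(k,k)$ and is orthogonal to $R^{k,k}$. It is therefore orthogonal to $R$, that is, ambient. Since $\lambda$ and the $[V_i]$ are rational, the $c_i$ can be chosen rational. ∎

## 5. The linear bound

In this section positivity refers to $\mathbb Q$-divisor classes. We use Kodaira vanishing for projective orbifolds in the following form, Serre dual to [H, Appendix]: *if $L$ is a nef and big orbifold line bundle, then $H^i(K\otimes L)=0$ for $i>0$.*

In the embedding by $\eta$, the cones over $V$ are hypersurfaces of degree $e$ that cut out $V$ as a set. When $P$ is smooth they also generate $\mathcal N^*(e\eta)$, as Mumford observed [Mu]. The next lemma replaces this observation when $P$ is singular.

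**Lemma.** *There is an integer $c=c(P,\eta)\ge0$ such that $\mathcal N^*((e+c)\eta)$ is nef.*

*Proof.* Let $\nu:B\to V$ be an orbifold map from a smooth projective curve. We must show that each quotient line bundle of $\nu^*\mathcal N^*$ has degree at least $-(e+c)\deg\nu^*\eta$.

After a finite cover, a dense open subset of $B$ lifts to a chart $\mathbb C^d$, with coordinates $x_1,\dots,x_d$. The corresponding vertex of the polytope of $\eta$ and its neighbours give sections of $\eta$ that read
$$1,\ x_1^{a_1},\ \dots,\ x_d^{a_d}\qquad(a_i\ge1)$$
in this chart. Let $H$ be the divisor on $B$ of the first section. Then $x_i^{a_i}$ has poles at most $H$.

The invariant tensor $(dx_i)^{\otimes a_i}$ extends to $P$ after multiplication by a power of that section. So $dx_i$, as a rational section of $\nu^*\Omega^1_P$, has poles at most $cH$. There are finitely many charts, so $c$ depends only on $(P,\eta)$.

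After renumbering, $V$ is a graph $x_j=\varphi_j(x_1,\dots,x_k)$, $j>k$, near a general point of $B$. The forms $\theta_j=dx_j-d\varphi_j$ have coefficients in $\mathbb C(B)$, and they form a basis of $\nu^*\mathcal N^*$ at the generic point.

Fix $j>k$. The linear projection $(1:x_1^{a_1}:\dots:x_k^{a_k}:x_j^{a_j})$ maps the relevant component of $V$ into a hypersurface of degree at most $e$. So a nonzero polynomial $F(x_1,\dots,x_k,x_j)$ vanishes on this component, and its monomials $x^b$ satisfy $\sum b_i/a_i\le e$. Its partial derivatives of all orders therefore have poles at most $eH$ on $B$.

Let $Q\in\mathbb C(B)[dx_1,\dots,dx_d]$ be the lowest nonzero term in the Taylor expansion of $F$ at the generic point of $B$. Since $x_j-\varphi_j$ divides $F$ locally, $\theta_j$ divides $Q$.

For a nonzero polynomial $G$ over $\mathbb C(B)$, put
$$\operatorname{ht}G=-\sum_{y\in B}\min\{\operatorname{ord}_yu:\ u\text{ a coefficient of }G\}.$$
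This is nonnegative, since principal divisors have degree zero. It is additive on products by Gauss's lemma. Hence
$$\operatorname{ht}\theta_j\le\operatorname{ht}Q\le e\deg H .$$
So $\theta_j$ spans a line subbundle of degree at least $-(e+c)\deg H$. Every quotient line bundle of $\nu^*\mathcal N^*$ receives a nonzero map from one of these subbundles. ∎

Put $t=e+c$. Let $\alpha_1,\dots,\alpha_{k+1}$ be the degrees of the equations of $V$. Then $\mathcal N=\bigoplus\mathcal O_V(\alpha_i)$, and each $t\eta-\alpha_i$ is nef on $V$. Choose $C$ so large that (1) implies that
$$\bigl(n-(3k+1)t\bigr)\eta+\beta_0+\sum_{\rho\in J}D_\rho\quad\text{is ample for every }J\subset\{1,\dots,r\}.\tag{6}$$

**Proof of (a).** By (6), the class
$$k(\beta-\alpha_i)=(n-kt)\eta+\beta_0+k(t\eta-\alpha_i)$$
is ample on $V$. So for $j\ge1$, the bundle $\mathcal K^j$ is a sum of line bundles $K_V\otimes L$ with $L$ ample. Apply Kodaira vanishing. ∎

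**Proof of (b).** The bundle $\mathcal F=\bigoplus\mathcal O(D_\rho)$ surjects onto $T_P$ by the Euler sequence. It suffices to show that both maps
$$H^0(P,\mathcal F(n\eta))\to H^0(V,\mathcal F(n\eta))\to H^0(V,\mathcal N(n\eta))$$
are onto.

For the first we follow [BEL]. Let $\widetilde P$ be the blow-up of $P$ along $V$, with exceptional divisor $Z$. The class $t\eta-Z$ is nonnegative on curves in $Z$, by the Lemma. It is nonnegative on other curves because forms of degree $e\eta$ cut out $V$. Since $K_{\widetilde P}=-\beta_0+kZ$, the class
$$n\eta+D_\rho-Z-K_{\widetilde P}=(k+1)(t\eta-Z)+\bigl[(n-(k+1)t)\eta+\beta_0+D_\rho\bigr]$$
is nef and big by (6). Hence
$$H^1(P,\mathcal I_V(n\eta+D_\rho))=H^1(\widetilde P,\mathcal O(n\eta+D_\rho-Z))=0.$$

For the second, the kernel of the surjection $\mathcal F|_V\to\mathcal N$ has the Buchsbaum–Rim resolution $\cdots\to\mathcal B_2\to\mathcal B_1$ [L, Appendix B.2], where
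$$\mathcal B_i=\textstyle\bigwedge^{k+1+i}\mathcal F|_V\otimes\operatorname{Sym}^{i-1}\mathcal N^*\otimes\det\mathcal N^* .$$
As $\dim V=k$, it suffices that $H^i(\mathcal B_i(n\eta))=0$ for $1\le i\le k$. The bundle $\mathcal B_i(n\eta)\otimes K_V^{-1}$ is a sum of line bundles of classes
$$n\eta+\beta_0+\sum_{\rho\in J}D_\rho-(\alpha_{j_1}+\dots+\alpha_{j_{2k+1+i}}).$$
These are ample on $V$ by (6), since $2k+1+i\le3k+1$. Apply Kodaira vanishing. ∎

### Recovering Theorem 4.2 of [BM]

That theorem takes as input a subvariety $V\subset X$ supplied by [BM2]. It assumes that $n$ is large and that
$$e\le2\delta m_\beta,\qquad 0<\delta<\frac1{4(r-k-1)},\qquad m_\beta=\max\{i: i\eta\le\beta\}.$$

Intersecting with $\eta^{2k}$ gives $km_\beta\le n+b$, where $b=\beta_0\eta^{2k}/\eta^{2k+1}$. Since $r\ge2k+2$, we obtain $(3k+1)e\le\vartheta(n+b)$ with
$$\vartheta=\frac{2\delta(3k+1)}k<\frac{3k+1}{2k(k+1)}\le1 .$$
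So (1) holds for large $n$, for every $\delta$ in the stated range.

The inclusion $I_V\subset E$ is built into the construction of $V$ in [BM2], and it is the starting point of Step II in [BM]. When the $k+1$ equations generate $I_V$, as in that proof, it also follows from the condition listed in [BM, §4]. That condition says that $I_V$ and $E$ agree in degrees up to $(m_\beta-2-(r-j)e)\eta$ for some $j\ge1$.

Indeed, this bound is at least $e\eta$ for large $n$, because $2r\delta<1$. Each equation has degree at most $e\eta$. Otherwise $I_V^{e\eta}$, which cuts out $V$, would lie in the ideal of the other $k$ equations.

## 6. The conventions in Theorem A are necessary

In each example $P$ is Oda, as one sees by factoring monomials, and the general $X$ has a non-ambient algebraic class in middle degree.

1. *Dimension zero.* Take two points in $\mathbb P^1$.

2. *Degrees that are not ample.* Take degrees $(2,0)$ and $(0,4)$ in $\mathbb P^1\times\mathbb P^3$, so that $\kappa=0$. Then $X$ is two disjoint copies of a quartic surface. A hyperplane section of one copy is not ambient.

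3. *A degree that is not Cartier.* Take degree $9$ in $\mathbb P(1,1,1,2,2,2)$, so that $\kappa=0$. Then $f=x_1g_1+x_2g_2+x_3g_3$, and the general $f$ is quasi-smooth because $\sum_{i\le3}(x_i^9+x_ix_{i+3}^4)$ is. So $X$ contains the disjoint surfaces $\{x_1=x_2=x_3=0\}$ and $\{g_1=g_2=g_3=0\}$.

4. *A nef $\kappa$ that is not Cartier.* Take degree $20$ in $\mathbb P(4,4,5,5)$, so that $\kappa=2$. Then $f=F(x_1,x_2)+G(x_3,x_4)$, with $F$ a quintic and $G$ a quartic. A linear factor of $F$ and one of $G$ define a curve on $X$. Changing both factors gives a disjoint curve.

In the last two examples, a subvariety with ambient class would represent a positive multiple of a power of the hyperplane class. It would then meet every subvariety of complementary dimension.
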